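\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Cn}{\mathscr C_n}
\newcommand{\D}{\mathsf D}
\newcommand{\K}{\mathsf K}
\newcommand{\M}{\mathsf M}
\newcommand{\G}{\mathsf G}
\newcommand{\Po}{\mathsf P}
\newcommand{\Br}{\mathsf B}
\newcommand{\LL}{L_p(\log L)^{p/2}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diff}{\,\mathrm d}

\begin{document}

\title{Sharp discrete logarithmic Sobolev inequalities in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\K_p(E)$ be the best constant in the $L_p$ logarithmic Sobolev inequality of Cordero-Erausquin and Eskenazis for functions from the discrete hypercube to a Banach space $E$, and let $N(E)$ be the largest $N$ for which $\ell_\infty^N$ is $2$-isomorphic to a subspace of $E$. We prove that, up to universal factors,
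$$\sqrt p+\log\log(3N(E))\lesssim \K_p(E)\lesssim \sqrt p+\log N(E).$$
The lower bound is attained by all Banach lattices and by the Schatten classes. The upper bound is attained as well, and the worst constant among spaces of cotype $q$ with constant $C\geq2$ has order $\sqrt p+q\log C$. We also determine all pairs of rearrangement invariant norms for which such an inequality holds, which gives the sharp vector-valued $L_1$--$L_p$ inequality left open by those authors. Finally, we characterize the symmetric multipliers which, used in place of random signs, make the inequality valid in every Banach space.
\end{abstract}
\maketitle

\section{Introduction}

Consider the hypercube $\Cn=\{-1,1\}^n$ with its uniform probability measure $\sigma_n$, and let $E$ be a nonzero real Banach space. For $x\in\Cn$, write $x^i$ for the point obtained by changing the sign of $x_i$. Given $f:\Cn\to E$ and $x,\delta\in\Cn$, set
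$$\partial_if(x)=\frac{f(x)-f(x^i)}2,\qquad \D f(x,\delta)=\sum_{i=1}^n\delta_i\partial_if(x),\qquad |\nabla f|_p(x)=\|\D f(x,\cdot)\|_{L_p(E)}.$$
Norms of $\D f$ are taken with respect to $\sigma_n\otimes\sigma_n$. The norm of $f$ in $L_p(\log L)^\alpha(E)$ is the infimum of those $\lambda>0$ for which $\E\psi(\|f\|_E/\lambda)\leq1$, where $\psi(t)=t^p\log^\alpha(e+t^p)$. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ always hide \emph{universal} constants.

For $p\in[1,\infty)$, let $\K_p(E)\in(0,\infty]$ be the least constant such that
\begin{equation}\label{eq:lsi}
\|f-\E f\|_{\LL(E)}\leq\K_p(E)\,\|\D f\|_{L_p(E)}
\end{equation}
for all $n\in\N$ and $f:\Cn\to E$. Talagrand \cite{Tal93} proved that $\K_p(\R)<\infty$. The main theorem of Cordero-Erausquin and Eskenazis \cite{CE24} states that $\K_p(E)<\infty$ whenever $E$ has finite cotype, and this condition is necessary. Here $E$ has cotype $q\in[2,\infty)$ if $\sum_j\|y_j\|^q\leq C^q\,\E\|\sum_j\delta_jy_j\|^q$ for some $C$ and all finite sequences in $E$; the least such $C$ is denoted by $C_q(E)$.

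The proof in \cite{CE24} combines a scalar inequality of Talagrand with the Poincar\'e inequality of Ivanisvili, van Handel and Volberg \cite{IVV20}. It gives $\K_p(E)\lesssim\kappa_p+q^{3/2}C_q(E)$, where the scalar constant $\kappa_p$ has order $p$ (see Section \ref{sec:remarks}). We improve the dependence on each of $p$, $q$ and $C_q(E)$ to the optimal one. The result is best expressed through the parameter
$$N(E)=\sup\big\{N\in\N:\ E\text{ has a subspace at Banach--Mazur distance at most $2$ from }\ell_\infty^N\big\},$$
which is finite exactly when $E$ has finite cotype \cite{MP76}.

\begin{theorem}\label{thm:main}
For every Banach space $E$ of finite cotype and every $p\in[1,\infty)$,
\begin{equation}\label{eq:main}
\sqrt p+\log\log(3N(E))\lesssim\K_p(E)\lesssim\sqrt p+\log N(E).
\end{equation}
More precisely, for all $n\in\N$ and $f:\Cn\to E$,
\begin{equation}\label{eq:two}
\|f-\E f\|_{\LL(E)}\lesssim\sqrt p\,\|\D f\|_{L_p(E)}+\log N(E)\,\|\D f\|_{L_1(E)}.
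\end{equation}
Furthermore, for each $d\in\N$ there is a $d$-dimensional space $E_d$ such that $\K_p(E_d)\asymp\sqrt p+\log d$ for all $p\in[1,\infty)$.
\end{theorem}

Since $N(E_d)\leq d$, the spaces $E_d$ attain the upper bound in \eqref{eq:main}. For comparison, Talagrand's example \cite[Section~6]{Tal93}, which proves the necessity of finite cotype, gives only $\log\log d$ in dimension $d$. In terms of cotype we obtain the following.

\begin{corollary}\label{cor:cotype}
For all $p\geq1$, $q\geq2$ and $C\geq2$,
$$\sup\big\{\K_p(E):\ C_q(E)\leq C\big\}\asymp\sqrt p+q\log C.$$
\end{corollary}

\subsection{Lattices and Schatten classes}
For the classical spaces, the dependence on the target is exponentially better than in the worst case, and the lower bound in \eqref{eq:main} gives the true order. We write $S_q$ for the Schatten class and $S_\infty^d$ for the $d\times d$ matrices with the operator norm.

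\begin{theorem}\label{thm:lattice}
Let $p\in[1,\infty)$. Every Banach lattice $E$ of finite cotype satisfies
$$\K_p(E)\asymp\sqrt p+\log\log(3N(E)).$$
Moreover, $\K_p(L_q)\asymp\K_p(S_q)\asymp\sqrt p+\log q$ for $q\in[2,\infty)$, and $\K_p(S_\infty^d)\asymp\sqrt p+\log\log(3d)$.
\end{theorem}

\subsection{Rearrangement invariant norms}
Inequality \eqref{eq:lsi} belongs to a larger family, which can be described completely. Let $X,Y$ be rearrangement invariant Banach function spaces on $(0,1)$, in the sense of \cite{BS88}. Their norms apply to functions on any probability space, and we put $\|f\|_{Y(E)}=\|\,\|f\|_E\|_Y$. Let $\gamma$ be the standard Gaussian measure on $\R$, and let $\mathscr U$ be the class of smooth functions $u:\R\to\R$ with compactly supported derivative. Denote by $\G(X,Y)\in(0,\infty]$ the best constant in the one-dimensional inequality
$$\forall\ u\in\mathscr U,\qquad\|u-\E_\gamma u\|_{Y}\leq\G(X,Y)\,\|u'\|_{X}$$
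on $(\R,\gamma)$.

\begin{theorem}\label{thm:ri}
Let $E$ have finite cotype. The least constant $\K$ such that
\begin{equation}\label{eq:ri}
\|f-\E f\|_{Y(E)}\leq\K\,\big\||\nabla f|_1\big\|_X
\end{equation}
for all $n\in\N$ and $f:\Cn\to E$ satisfies $\G(X,Y)\leq\K\lesssim\G(X,Y)\log(2N(E))$.
\end{theorem}

No assumption on the Boyd indices is needed. Note also that $\||\nabla f|_1\|_X\leq\|\D f\|_{X(E)}$, because conditional expectations contract $X$. The pairs with $\G(X,Y)<\infty$ were characterized by Cianchi and Pick \cite{CP09}. They include the pairs below, so Theorem \ref{thm:ri} has the following consequence. (For $\alpha<0$, one replaces $\psi$ by an equivalent Young function.)

\begin{corollary}\label{cor:zygmund}
Let $E$ have finite cotype. Suppose that $p\in(1,\infty)$ and $\alpha\in\R$, or that $p=1$ and $\alpha\geq0$. Then \eqref{eq:ri} holds for $X=L_p(\log L)^\alpha$ and $Y=L_p(\log L)^{\alpha+p/2}$ with a constant independent of $n$. In particular, for $p\in(1,\infty)$ there is $\mathsf C_p<\infty$ such that
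\begin{equation}\label{eq:l1lp}
\|f-\E f\|_{L_p(E)}\leq\mathsf C_p\log(2N(E))\,\|\D f\|_{L_p(\log L)^{-p/2}(E)}.
\end{equation}
\end{corollary}

The case $\alpha=0$ is the theorem of \cite{CE24}. The $L_1$--$L_p$ inequality \eqref{eq:l1lp} was proved for scalar functions in \cite[Theorem~33]{CE23}, and for targets of finite cotype with a weaker power of the logarithm in \cite[Theorem~29]{CE23}. The problem of reaching the scalar exponent is discussed in \cite[Section~5.2]{CE24}.

\subsection{Arbitrary targets}
The hypothesis on $E$ can be dropped if the signs $\delta_i$ are replaced by suitable multipliers. Let $\xi_1,\xi_2,\ldots$ be independent copies of a symmetric random variable $\xi$ with $\E|\xi|=1$. Let $Q:(0,1)\to\R$ be the nonincreasing function with the same distribution as $\xi$, and define
$$J(s)=\int_0^sQ(r)\diff r,\qquad\Lambda(\xi)=\int_0^{1/2}\frac{\mathrm ds}{J(s)}.$$

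\begin{theorem}\label{thm:mult}
Let $p\in[1,\infty)$ and suppose that $\E|\xi|^p<\infty$. The least constant $\K$ such that
$$\|f-\E f\|_{\LL(E)}\leq\K\,\Big(\E\Big\|\sum_{i=1}^n\xi_i\partial_if\Big\|_{L_p(E)}^p\Big)^{1/p}$$
for all Banach spaces $E$, all $n\in\N$ and all $f:\Cn\to E$ satisfies $\Lambda(\xi)\leq\K\lesssim\sqrt p+\Lambda(\xi)$. In particular, $\K$ is finite if and only if $\Lambda(\xi)$ is finite.
\end{theorem}

For example, if $\mathbb P\{|\xi|>t\}=\exp(-ct^\beta)$, then $J(s)$ is comparable to $s\log^{1/\beta}(1/s)$ and the condition is $\beta<1$. Symmetric exponential multipliers thus just fail.

\section{Preliminary discussion}

\subsection{Earlier work}
Let $\Po(E)$ be the best dimension-free constant in the $L_1$ Poincar\'e inequality
$$\|f-\E f\|_{L_1(E)}\leq\Po(E)\,\|\D f\|_{L_1(E)}.$$
Inequalities of this kind originate in Pisier's work \cite{Pis86}. Their $L_p$ version is proved in \cite[Proposition~4.2]{IVV20} with a constant of order $C_q(E)\,p\max\{1,(q/p)^{3/2}\}$. Building on this and on \cite{CE24}, Borichev and Volberg \cite{BV24} showed that the pointwise bound $|\nabla f|_2\leq1$ implies $\|f-\E f\|_{L_p(E)}\lesssim\sqrt p+qC_q(E)$. For $S_\infty^d$ their second term is $\log d$. They asked whether the linear growth in $q$ can occur. The example of Section \ref{sec:lower}, whose gradient is bounded pointwise, shows that it does.

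Theorem \ref{thm:lattice} rests on a bound of order $\sqrt t$ for the $L_1(E)$ distance between a function and its heat evolute at time $t$. The cotype method of \cite{IVV20}, developed further in \cite{IV21,BIM23}, gives $t^{1/q}$. For $E=L_q$ and integrability exponents $p\geq q\geq2$, the square root follows from Riesz transform inequalities \cite{BELP08,IV21}.

In Gauss space, the $L_p$ logarithmic Sobolev inequalities were derived from isoperimetry by Ledoux \cite{Led88}. The corresponding rearrangement theory \cite{CP09,MM09} is the model for Theorem \ref{thm:ri}.

\subsection{About the proofs}
We keep the main idea of \cite{CE24}: by convexity, the \emph{positive parts} of the derivatives of $h=\|f\|_E$ are controlled by $\D f$, and what remains is an $L_1$ Poincar\'e inequality. We apply it to the gaps between consecutive dyadic quantiles of $h$. Talagrand's inequality for $p=1$ bounds these gaps in the sense of majorization, which gives Theorem \ref{thm:ri}. To gain the factor $\sqrt p$, we adapt Ledoux's passage from hypercontractivity to isoperimetry \cite{Led94}, keeping track of both the $\ell_2$ and the $\ell_\infty$ norm of the gradient of the test function.

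The upper bound for $\Po(E)$ combines the heat kernel formula of \cite{IVV20} with a theorem of Alon and Milman \cite{AM83}. For the lower bound we construct a \emph{positive definite} variant of Talagrand's example. Positive definiteness lets us reduce its dimension from $2^n$ to $n^4$ by Maurey's sampling argument \cite{Pis81}. For lattices and matrices we assign each edge, coordinate by coordinate or spectrally, to the endpoint where the dual test function is larger. The resulting one-sided gradient is bounded by an entropy.

\subsection{Tools}
For $h:\Cn\to\R$, put $\M h=(\sum_i(\partial_ih)_+^2)^{1/2}$. Let $\Delta=\sum_i\partial_i$ and $P_t=e^{-t\Delta}$. Since $\partial_i\phi$ and $\partial_iu$ both change sign under $x\mapsto x^i$, real functions $\phi,u$ satisfy
\begin{equation}\label{eq:parts}
\E[\phi\,\Delta u]=\sum_{i=1}^n\E[\partial_i\phi\,\partial_iu]\leq2\,\E\sum_{i=1}^n(\partial_i\phi)_+(\partial_iu)_+.
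\end{equation}
We shall use Bonami's inequality \cite{Bon70} in the form $\|P_{t/2}g\|_{L_2}\leq\|g\|_{L_{1+e^{-t}}}$. The next lemma is a discrete form of the standard interpolation proof of reverse local inequalities \cite{BGL14}.

\begin{lemma}\label{lem:bregman}
Let $\Phi$ be a $C^1$ function on an open convex subset $U$ of a Euclidean space. Suppose that $\Br_\Phi(b,a)=\Phi(b)-\Phi(a)-\langle\Phi'(a),b-a\rangle$ is jointly convex. If $g:\Cn\to U$, $s>0$ and $u=P_sg$, then
$$\forall\ x\in\Cn,\qquad\frac s2\sum_{i=1}^n\Br_\Phi\big(u(x^i),u(x)\big)\leq P_s[\Phi(g)](x)-\Phi(u(x)).$$
\end{lemma}

\begin{proof}
For $r\in(0,s)$ put $v=P_{s-r}g$ and $v^i(x)=v(x^i)$. Then
$$\frac{\mathrm d}{\mathrm dr}P_r[\Phi(v)]=P_r\big[-\Delta\Phi(v)+\langle\Phi'(v),\Delta v\rangle\big]=\frac12\sum_iP_r\big[\Br_\Phi(v^i,v)\big].$$
By Jensen's inequality, the value of this function at $x$ is at least $\frac12\sum_i\Br_\Phi(u(x^i),u(x))$. Integrate over $r$.
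\end{proof}

For a function $h\geq0$ on a probability space, write $h^*(t)=\inf\{\lambda\geq0:\mathbb P\{h>\lambda\}\leq t\}$ and $h^{**}(t)=\frac1t\int_0^th^*$. By the Hardy--Littlewood--P\'olya principle \cite[Chapter~2]{BS88}, $g^{**}\leq h^{**}$ implies $\|g\|_X\leq\|h\|_X$ for every rearrangement invariant $X$. In particular, $\|h\|_{L_1}\|1\|_X\leq\|h\|_X$.

Finally, for $u\in\mathscr U$ let $f_n=u(Z_n)$, where $Z_n(x)=n^{-1/2}\sum_ix_i$. For any rearrangement invariant $X$ and $Y$,
\begin{equation}\label{eq:clt}
\|f_n-\E f_n\|_Y\longrightarrow\|u-\E_\gamma u\|_Y,\qquad\Big\|\Big(\sum_i(\partial_if_n)^2\Big)^{1/2}\Big\|_X\longrightarrow\|u'\|_X.
\end{equation}
Indeed, $\partial_if_n=n^{-1/2}x_iu'(Z_n)+O(1/n)$ uniformly. Realize $Z_n$ and a standard Gaussian $Z$ as nondecreasing functions on $(0,1)$. The central limit theorem gives $Z_n\to Z$ locally uniformly. As $u$ is constant near $+\infty$ and near $-\infty$, we get $u(Z_n)\to u(Z)$ and $u'(Z_n)\to u'(Z)$ uniformly, and \eqref{eq:clt} follows.

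\section{Proof of Theorem \ref{thm:main}}

\subsection{The dependence on $p$}\label{sec:p}
Our first goal is an estimate that requires nothing of the target.

\begin{proposition}\label{prop:p}
For every Banach space $E$, every $p\in[1,\infty)$ and every $f:\Cn\to E$,
$$\|f\|_{\LL(E)}\lesssim\sqrt p\,\|\D f\|_{L_p(E)}+\|f\|_{L_1(E)}.$$
\end{proposition}

Throughout this subsection, $h=\|f\|_E$. For $k\geq1$ define
$$a_k=h^*(2^{-k}),\qquad b_k=a_{k+1}-a_k,\qquad\omega=\sum_{k\geq1}\sqrt k\,b_k\,1_{[2^{-k-1},2^{-k})},$$
where $\omega$ is regarded as a function on $(0,1)$. We have $\sigma_n\{h>a_k\}\leq2^{-k}\leq\sigma_n\{h\geq a_k\}$. Hence $a_1\leq2\E h$, and $b_k=0$ for $k>n$. The first assertion of the following lemma is due to \cite{CE24}.

\begin{lemma}\label{lem:convex}
For each $x\in\Cn$ we have $\M h(x)\leq\sqrt2\,|\nabla f|_1(x)$. If $p\geq2$ and $v\in[0,\infty)^n$, then
\begin{equation}\label{eq:riesz}
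\sum_{i=1}^nv_i(\partial_ih(x))_+\leq e\Big(\|v\|_\infty+\frac{\|v\|_2}{\sqrt p}\Big)|\nabla f|_p(x).
\end{equation}
\end{lemma}

\begin{proof}
Let $y^*\in E^*$ be a norm one functional with $y^*(f(x))=h(x)$. Then $\partial_ih(x)\leq y^*(\partial_if(x))$ for all $i$, and Khintchine's inequality gives the first assertion.

For the second, we may assume that $v_i=0$ whenever $\partial_ih(x)\leq0$, and then that $\|v\|_\infty+\|v\|_2/\sqrt p=1$. The Riesz product $R(\delta)=\prod_i(1+v_i\delta_i)$ is nonnegative, with $\E R=1$ and $\E R^2\leq e^p$. H\"older's inequality gives $\|R\|_{L_{p/(p-1)}}\leq(\E R^2)^{1/p}\leq e$. The left-hand side of \eqref{eq:riesz} is therefore at most
\[\Big\|\sum_iv_i\partial_if(x)\Big\|_E=\big\|\E_\delta[R(\delta)\D f(x,\delta)]\big\|_E\leq e\,|\nabla f|_p(x).\qedhere\]
\end{proof}

\begin{lemma}\label{lem:major}
We have $\omega^{**}\lesssim(\M h)^{**}$. Consequently, $\|\omega\|_X\lesssim\|\M h\|_X$ for every rearrangement invariant space $X$.
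\end{lemma}

\begin{proof}
The case $p=1$ of \cite[Proposition~5.1]{Tal93} states that $\|\phi\|_{L_1(\log L)^{1/2}}\lesssim\E\M\phi$ for every $\phi\geq0$ that vanishes on at least half of $\Cn$. Distinguishing whether $y\geq t^{-1/2}$ or not, we see that
$$y\sqrt{\log(1/t)}\leq y\sqrt{2\log(e+y)}+t^{-1/2}\sqrt{\log(1/t)}$$
for $y\geq0$ and $t\in(0,1)$. By homogeneity, such functions $\phi$ thus satisfy $\int_0^1\phi^*(t)\sqrt{\log(1/t)}\diff t\lesssim\E\M\phi$.

Fix $m\geq1$ and take $\phi=(h-a_m)_+$. Then $\M\phi\leq1_{\{h>a_m\}}\M h$ and $\phi^*\geq\sum_{k\geq m}b_k1_{(0,2^{-k-1})}$, so
\begin{equation}\label{eq:tail}
\int_0^{2^{-m}}\omega=\sum_{k\geq m}2^{-k-1}\sqrt k\,b_k\lesssim\E\big[1_{\{h>a_m\}}\M h\big]\leq\int_0^{2^{-m}}(\M h)^*.
\end{equation}
Keeping only the first term gives $\sqrt m\,b_m\lesssim(\M h)^{**}(2^{-m})$ for every $m$. Since $(\M h)^{**}$ is nonincreasing, it follows that $\omega\lesssim(\M h)^{**}(2^{-m})$ on $[2^{-m},1)$. Given $t\in(0,1)$, choose $m$ with $2^{-m}\leq t<2^{1-m}$. Then \eqref{eq:tail} yields
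\[\int_0^t\omega^*\leq\int_0^{2^{-m}}\omega+t\sup_{[2^{-m},1)}\omega\lesssim\int_0^{2^{-m}}(\M h)^*\leq\int_0^t(\M h)^*.\qedhere\]
\end{proof}

For the high quantiles, the $p$-th moment in $\delta$ gives a better bound.

\begin{lemma}\label{lem:gain}
If $p\geq2$ and $k\geq2p$, then $\sqrt k\,b_k\leq64e\,p^{-1/2}\,(|\nabla f|_p)^{**}(2^{-k})$.
\end{lemma}

\begin{proof}
Put $A=\{h>a_k\}$, $\phi=\min\{(h-a_k)_+,b_k\}$, $u_s=P_s1_A$ and $t=8/k$. As $k\geq4$, we have $\tanh(t/2)\geq2/k$. Hypercontractivity then gives
$$\E[\phi u_t]\leq b_k\|P_{t/2}1_A\|_{L_2}^2\leq b_k\,\sigma_n(A)^{1+\tanh(t/2)}\leq2^{-k-2}b_k.$$
On the other hand, $\E[\phi u_0]=\E\phi\geq2^{-k-1}b_k$. Using \eqref{eq:parts} and $(\partial_i\phi)_+\leq1_A(\partial_ih)_+$, we obtain
$$2^{-k-2}b_k\leq\int_0^t\E[\phi\,\Delta u_s]\diff s\leq2\int_0^t\E\Big[1_A\sum_i(\partial_ih)_+(\partial_iu_s)_+\Big]\diff s.$$
We have $|\partial_iu_s|\leq\frac12$, and Lemma \ref{lem:bregman} with $\Phi(y)=y^2$ gives $\sum_i(\partial_iu_s)^2\leq\frac1{2s}$. Hence, by \eqref{eq:riesz},
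$$2^{-k-2}b_k\leq2e\int_0^t\Big(\frac12+\frac1{\sqrt{2sp}}\Big)\diff s\cdot\E\big[1_A|\nabla f|_p\big]=2e\Big(\frac4k+\frac4{\sqrt{kp}}\Big)\E\big[1_A|\nabla f|_p\big].$$
To finish, use $k\geq p$ and $\E[1_A|\nabla f|_p]\leq2^{-k}(|\nabla f|_p)^{**}(2^{-k})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:p}]
Every $\phi\geq0$ satisfies
\begin{equation}\label{eq:lorentz}
\|\phi\|_{\LL}\leq\Big(\int_0^1\phi^*(t)^p\log^{p/2}(e+1/t)\diff t\Big)^{1/p}.
\end{equation}
Indeed, if $\lambda>0$ is the right-hand side, then $\lambda\geq\|\phi\|_{L_p}$. Thus $(\phi^*(t)/\lambda)^p\leq1/t$, and $\lambda$ is admissible in the definition of the Orlicz norm.

Let $m=\lceil2p\rceil$, $c_k=2^{-k/p}\sqrt k\,b_k$ and $\phi=(h-a_m)_+$. The function $\phi^*$ vanishes on $[2^{-m},1)$ and is at most $\sum_{k=m}^jb_k$ on $[2^{-j-1},2^{-j})$ for $j\geq m$. On the latter interval, $\log(e+1/t)\leq2j$. So \eqref{eq:lorentz} gives
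$$\|\phi\|_{\LL}\leq\sqrt2\,\Big(\sum_{j\geq m}\Big(\sum_{k=m}^j2^{-(j-k)/p}\sqrt{j/k}\;c_k\Big)^p\Big)^{1/p}\lesssim p\Big(\sum_{k\geq m}c_k^p\Big)^{1/p}.$$
The last step is Young's convolution inequality: for $j\geq k\geq2p$ we have $\sqrt{j/k}\leq e^{(j-k)/(4p)}$, so the kernel is at most $e^{-0.4(j-k)/p}$. Next,
$$a_m-a_1=\sum_{k<m}2^{k/p}k^{-1/2}c_k\lesssim\sqrt p\,\max_kc_k.$$
Since $h\leq a_m+\phi$ and $\|1\|_{\LL}\leq2$, we conclude that
\begin{equation}\label{eq:sum}
\|h\|_{\LL}\lesssim a_1+\sqrt p\,\max_kc_k+p\Big(\sum_{k\geq m}c_k^p\Big)^{1/p}.
\end{equation}
By Lemmas \ref{lem:major} and \ref{lem:convex},
\begin{equation}\label{eq:ck}
\Big(\sum_{k\geq1}c_k^p\Big)^{1/p}=2^{1/p}\|\omega\|_{L_p}\lesssim\|\M h\|_{L_p}\lesssim\|\D f\|_{L_p(E)}.
\end{equation}
This bounds the second term of \eqref{eq:sum}, and also the third when $p\leq2$. When $p\geq2$, Lemma \ref{lem:gain} and Hardy's inequality $\|g^{**}\|_{L_p}\leq\frac p{p-1}\|g\|_{L_p}$ give
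$$\Big(\sum_{k\geq m}c_k^p\Big)^{1/p}\lesssim\frac1{\sqrt p}\big\|(|\nabla f|_p)^{**}\big\|_{L_p}\lesssim\frac1{\sqrt p}\|\D f\|_{L_p(E)}.$$
As $a_1\leq2\|f\|_{L_1(E)}$, the proposition follows.
\end{proof}

\subsection{The dependence on $E$}
We first recall the formula of \cite{IVV20} in a convenient parametrization. Let $\eta^s_1,\ldots,\eta^s_n$ be independent $\{0,1\}$-valued variables of mean $s$, and let $x\oplus\eta^s$ be obtained from $x$ by changing the signs of the coordinates with $\eta^s_i=1$. If $s=s(t)=(1-e^{-t})/2$, then $P_tf(x)=\E f(x\oplus\eta^s)$. Moreover,
$$\frac{\mathrm d}{\mathrm ds}\E f(x\oplus\eta^s)=\sum_{i=1}^n\E\Big[\frac{\eta^s_i-s}{s(1-s)}\,\partial_if(x\oplus\eta^s)\Big],$$
because the $i$-th summand equals $\E[f(x\oplus\eta^s)\,|\,\eta_i^s=1]-\E[f(x\oplus\eta^s)\,|\,\eta_i^s=0]$. Integrating, and using the invariance of $\sigma_n$ under sign changes, we get for $t\geq0$
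\begin{equation}\label{eq:ivv}
\|P_tf-\E f\|_{L_1(E)}\leq\int_{s(t)}^{1/2}\E\Big\|\sum_{i=1}^n\frac{\eta^s_i-s}{s(1-s)}\,\partial_if\Big\|_{L_1(E)}\diff s.
\end{equation}

In the notation of Theorem \ref{thm:mult}, take $\xi_i=Q(U_i)$ and $\eta_i^s=1_{\{U_i<s\}}$, where the $U_i$ are independent and uniform on $(0,1)$. Then $\E[\xi_i\,|\,\eta^s]=J(s)\frac{\eta_i^s-s}{s(1-s)}$. Jensen's inequality turns \eqref{eq:ivv} into
\begin{equation}\label{eq:xi}
\|P_tf-\E f\|_{L_1(E)}\leq\Big(\int_{s(t)}^{1/2}\frac{\mathrm ds}{J(s)}\Big)\,\E\Big\|\sum_{i=1}^n\xi_i\partial_if\Big\|_{L_1(E)}.
\end{equation}
For random signs, $J(s)=s$ on $(0,\frac12)$, and we recover an estimate that goes back to \cite{Pis86}:
\begin{equation}\label{eq:pisier}
\|P_tf-\E f\|_{L_1(E)}\leq\log\Big(\frac1{1-e^{-t}}\Big)\|\D f\|_{L_1(E)}.
\end{equation}

To treat small times, we use the following theorem of Alon and Milman \cite{AM83}. If $y_1,\ldots,y_M$ are unit vectors and $B=\E\|\sum_j\delta_jy_j\|$, then at least $\lfloor\sqrt M/(2^7B)\rfloor$ of them form a sequence that is $16B$-equivalent to the standard basis of $\ell_\infty$ of the corresponding dimension.

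\begin{lemma}\label{lem:am}
Let $N=N(E)<\infty$ and $m=2^{20}(N+1)^{32}$. For all $y_1,\ldots,y_m\in E$,
$$\frac1m\sum_{j=1}^m\|y_j\|\leq\frac12\,\E\Big\|\sum_{j=1}^m\delta_jy_j\Big\|.$$
\end{lemma}

\begin{proof}
Normalize so that $\E\|\sum_j\delta_jy_j\|=4$. Then $\|y_j\|\leq4$ for all $j$, so it suffices to show that fewer than $m/4$ of the vectors have norm at least $1$. Suppose otherwise. By the contraction principle, there are $m/4$ unit vectors with Rademacher average at most $4$.

Call $z_1,\ldots,z_k$ a $(k,K)$-system if $\|z_j\|\geq1$ for all $j$ and $\|\sum_j\alpha_jz_j\|\leq K\max_j|\alpha_j|$ for all scalars. The Alon--Milman theorem provides an $((N+1)^{16},64)$-system. We now apply James' blocking argument \cite{Jam64}. Split a $(k^2,K^2)$-system into $k$ blocks of size $k$. Either some block is a $(k,K)$-system, or each block has a combination of norm greater than $K$ with coefficients in $[-1,1]$. In the second case these combinations, divided by $K$, form a $(k,K)$-system.

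Since $64^{1/16}<4/3$, four such steps produce an $(N+1,4/3)$-system. If $|\alpha_l|=\max_j|\alpha_j|=1$, this system satisfies
$$\Big\|\sum_j\alpha_jz_j\Big\|\geq2\|z_l\|-\Big\|\alpha_lz_l-\sum_{j\neq l}\alpha_jz_j\Big\|\geq\frac23.$$
Its span is therefore $2$-isomorphic to $\ell_\infty^{N+1}$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:E}
If $E$ has finite cotype, then $\Po(E)\lesssim\log(2N(E))$.
\end{proposition}

\begin{proof}
Let $\theta(s)=\E\|\sum_i\eta_i^s\delta_i\partial_if\|_{L_1(E)}$, where $\eta^s$ and $\delta$ are independent. By the contraction principle, $\theta$ is nondecreasing, and $\theta(1)=\|\D f\|_{L_1(E)}$. Take $m$ from Lemma \ref{lem:am}, and give each index $i$ one of $m$ colors, independently and uniformly. Let $y_j$ be the part of $\sum_i\eta_i^s\delta_i\partial_if(x)$ that has color $j$. Each $y_j$ has expected norm $\theta(s/m)$, and each signed sum $\sum_j\pm y_j$ has expected norm $\theta(s)$. The lemma thus gives $\theta(s/m)\leq\theta(s)/2$. By \eqref{eq:ivv} and symmetrization,
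\[\|f-\E f\|_{L_1(E)}\leq\int_0^{1/2}\frac{2\theta(s)}{s(1-s)}\diff s\leq4\sum_{k\geq0}\theta(m^{-k})\log m\leq8\log m\cdot\|\D f\|_{L_1(E)}.\qedhere\]
\end{proof}

Applying Proposition \ref{prop:p} to $f-\E f$, we find that
\begin{equation}\label{eq:reduction}
\|f-\E f\|_{\LL(E)}\lesssim\sqrt p\,\|\D f\|_{L_p(E)}+\Po(E)\|\D f\|_{L_1(E)}.
\end{equation}
Together with Proposition \ref{prop:E}, this proves \eqref{eq:two} and the upper bound in \eqref{eq:main}.

\subsection{Lower bounds}\label{sec:lower}
The term $\sqrt p$ is already needed for scalar functions.

\begin{lemma}\label{lem:scalar}
For every $E$ and $p\geq1$, we have $\K_p(E)\geq\K_p(\R)\gtrsim\sqrt p$.
\end{lemma}

\begin{proof}
Khintchine's inequality gives $|\nabla f|_p\leq\sqrt p\,(\sum_i(\partial_if)^2)^{1/2}$ for real $f$. By \eqref{eq:clt}, it therefore suffices to show that $\G(L_p,\LL)\gtrsim p$.

For $R>0$, choose $u\in\mathscr U$ equal to $0$ on $(-\infty,R]$ and to $1$ on $[R+p/R,\infty)$, with $0\leq u'\leq2R/p$. Put $\varepsilon=\gamma(R,\infty)$. Then $\E_\gamma u\leq\varepsilon$ and $\|u'\|_{L_p}\leq2R\varepsilon^{1/p}/p$. As $R\to\infty$ with $p$ fixed, we have $\gamma(R+p/R,\infty)\sim e^{-p}\varepsilon$ and $\log(1/\varepsilon)\sim R^2/2$. The $\LL$ norm of the indicator of a set of measure $\tau\to0$ is asymptotic to $\tau^{1/p}\sqrt{\log(1/\tau)}$. Hence
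\[\|u-\E_\gamma u\|_{\LL}\geq(1-o(1))\frac{R\,\varepsilon^{1/p}}{e\sqrt2}\geq(1-o(1))\frac p{2e\sqrt2}\|u'\|_{L_p}.\qedhere\]
\end{proof}

A single construction gives both remaining lower bounds.

\begin{proposition}\label{prop:example}
For each $n\geq2$, there are a subspace $F_n\subseteq\ell_\infty(\Cn)$ of dimension at most $n^4$ and a function $f:\Cn\to F_n$ such that, for all $x,\delta\in\Cn$,
$$\|f(x)-\E f\|\geq\tfrac14\log n-5\qquad\text{and}\qquad\|\D f(x,\delta)\|\leq3+n^{-3/4}\Big|\sum_{i=1}^n\delta_i\Big|.$$
\end{proposition}

\begin{proof}
Let $|z|$ be the number of negative coordinates of $z\in\Cn$, and write $\mathbf 1=(1,\ldots,1)$. Define
$$\varphi(z)=\int_{1/n}^{n^{-3/4}}e^{-\lambda|z|}\,\frac{\mathrm d\lambda}\lambda,\qquad L=\varphi(\mathbf 1)=\tfrac14\log n.$$
For $\lambda\in(0,1]$ we have $\E e^{-\lambda|z|}=(\frac{1+e^{-\lambda}}2)^n\leq e^{-\lambda n/4}$, so $\E\varphi\leq\int_1^\infty e^{-r/4}\diff r\leq4$. A direct computation shows that
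$$\sum_{i=1}^n\delta_i\partial_ie^{-\lambda|z|}=e^{-\lambda|z|}\Big(\frac{1-e^{-\lambda}}2\sum_{i=1}^n\delta_i-\sinh\lambda\sum_{i:\,z_i=-1}\delta_i\Big).$$
For $\lambda\leq1$, the absolute value of this is at most $\lambda|\sum_i\delta_i|+2\lambda|z|e^{-\lambda|z|}$. Integrating,
\begin{equation}\label{eq:Dphi}
|\D\varphi(z,\delta)|\leq2+n^{-3/4}\Big|\sum_i\delta_i\Big|.
\end{equation}

The identity $e^{-\lambda|z|}=\prod_i\big(\frac{1+e^{-\lambda}}2+\frac{1-e^{-\lambda}}2z_i\big)$ shows that $\varphi/L$ is a convex combination of the Walsh functions $w_S(z)=\prod_{i\in S}z_i$. Sample $S_1,\ldots,S_{n^4}$ independently according to its coefficients, and set $\widetilde\varphi=Ln^{-4}\sum_jw_{S_j}$. By Hoeffding's inequality and the bound $\log^2n\leq n$,
$$\mathbb P\big\{\|\widetilde\varphi-\varphi\|_\infty>1/n\big\}\leq2^{n+1}e^{-n^2/(2L^2)}\leq2^{n+1}e^{-8n}<1.$$
Fix a sample with $\|\widetilde\varphi-\varphi\|_\infty\leq1/n$, and let $F_n$ be the span of the $w_{S_j}$. Define $f(x)(y)=\widetilde\varphi(xy)$, where the product is coordinatewise. Then $f(x)=Ln^{-4}\sum_jw_{S_j}(x)w_{S_j}\in F_n$. Evaluating at $y=x$ gives
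$$\|f(x)-\E f\|\geq\widetilde\varphi(\mathbf 1)-\E\widetilde\varphi\geq L-5.$$
Finally, $\|\D f(x,\delta)\|=\max_z|\D\widetilde\varphi(z,\delta)|$ and $|\D(\widetilde\varphi-\varphi)|\leq1$. The second assertion now follows from \eqref{eq:Dphi}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
If $p\leq\sqrt n$, the function of Proposition \ref{prop:example} has $\|\D f\|_{L_p(F_n)}\leq3+n^{-3/4}\sqrt{pn}\leq4$. Since the Orlicz norm dominates the $L_p$ norm, $\K_p(F_n)\geq\frac1{16}\log n-\frac54$. If $p>\sqrt n$, then $\sqrt p\gtrsim\log n$. Combining these facts with Lemma \ref{lem:scalar}, we get
$$\forall\ p\geq1,\qquad\K_p(F_n)\gtrsim\sqrt p+\log n.$$
For $n=\lfloor\log_2N(E)\rfloor$, the space $F_n$ is $2$-isomorphic to a subspace of $E$. This gives the lower bound in \eqref{eq:main}. For the last assertion, take $n=\lfloor d^{1/4}\rfloor$ and let $E_d$ be any $d$-dimensional space containing $F_n$ isometrically. The matching upper bound follows from $N(E_d)\leq d$. In both arguments, Lemma \ref{lem:scalar} alone covers the case $n<2$.
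\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cotype}]
Testing the cotype inequality on the basis of a copy of $\ell_\infty^N$ gives $N(E)\leq(2C_q(E))^q$, which proves the upper bound. Conversely, by John's theorem, vectors in a $d$-dimensional space satisfy
$$\sum_j\|y_j\|^q\leq\max_j\|y_j\|^{q-2}\cdot d\,\E\Big\|\sum_j\delta_jy_j\Big\|^2\leq d\,\E\Big\|\sum_j\delta_jy_j\Big\|^q.$$
Thus for $d=\lfloor C^q\rfloor$ we have $C_q(E_d)\leq C$ and $\K_p(E_d)\gtrsim\sqrt p+q\log C$.
\end{proof}

\section{Lattices and Schatten classes}

Theorem \ref{thm:lattice} follows from an improved estimate for small times.

\begin{proposition}\label{prop:smooth}
Let $E$ be a Banach lattice of finite cotype and put $q=\log(3N(E))$, or let $E=S_q$ with $q\in[2,\infty)$. Then, for all $f:\Cn\to E$ and $t>0$,
$$\|f-P_tf\|_{L_1(E)}\lesssim\sqrt{qt}\,\|\D f\|_{L_1(E)}.$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:lattice}]
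Taking $t=1/q$ in Proposition \ref{prop:smooth} and in \eqref{eq:pisier} gives $\Po(E)\leq\log q+O(1)$. The upper bounds for lattices and for $S_q$ then follow from \eqref{eq:reduction}. For $L_q$, use that $N(L_q)\leq2^q$, since $C_q(L_q)=1$. For $S_\infty^d$, use that the operator norm is $e$-equivalent to the $S_q$ norm with $q=\max\{2,\log d\}$. The lower bounds follow from \eqref{eq:main}, because $L_q$ and $S_q$ contain $\ell_q$, while $N(\ell_q)\geq\lfloor2^q\rfloor$ and $N(S_\infty^d)\geq d$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:smooth} for lattices}
A lattice of finite cotype does not contain $c_0$, so it is $\sigma$-order complete \cite[Section~1.a]{LT79}. By Freudenthal's spectral theorem, the finitely many values of $f$ can be approximated in norm from the span of finitely many disjoint vectors. Since $N(\cdot)$ does not increase on passing to subspaces, we may assume that $E$ is $\R^d$ with a $1$-unconditional norm. Operations on vectors are understood coordinatewise. Put $m=N(E)+1$.

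\begin{lemma}\label{lem:entropy}
Let $g$ be a finitely valued random vector with positive coordinates and $\|g\|_{E^*}\leq1$. Then the vector $H=\E[g\log(g/\E g)]\geq0$ satisfies $\|H\|_{E^*}\leq17\log m$.
\end{lemma}

\begin{proof}
Any $m$ disjoint vectors of $E$ satisfy $\|\sum_ly_l\|\geq2\min_l\|y_l\|$, since otherwise their span would be $2$-isomorphic to $\ell_\infty^m$. By iteration, any $m^k$ disjoint vectors satisfy $\|\sum_ly_l\|\geq2^k\min_l\|y_l\|$. Consequently, if $m^{2k}$ disjoint vectors have a sum of norm at most $1$, then fewer than $m^k$ of them have norm greater than $2^{-k}$. Their average norm is thus at most $2^{-k}+m^{-k}\leq2^{1-k}$.

Fix $y\geq0$ with $\|y\|_E\leq1$. We claim that for any integer $k\geq0$ and any random set $T\subseteq\{1,\ldots,d\}$,
\begin{equation}\label{eq:randomset}
\max_j\mathbb P\{j\in T\}\leq\tfrac12m^{-2k}\quad\Longrightarrow\quad\E\|y1_T\|_E\leq2^{2-k}.
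\end{equation}
To see this, take $m^{2k}$ independent copies $T_l$ of $T$, and put $T_l'=T_l\setminus\bigcup_{l'\neq l}T_{l'}$. The union bound gives $\E[1_{T_l'}\,|\,T_l]\geq\frac121_{T_l}$, so Jensen's inequality yields $\E\|y1_{T'_l}\|_E\geq\frac12\E\|y1_T\|_E$. The vectors $y1_{T_l'}$ are disjoint and their sum has norm at most $1$. Averaging over $l$ proves \eqref{eq:randomset}.

Now let $T(r)=\{j:g_j>e^r\E g_j\}$. By Markov's inequality, $\mathbb P\{j\in T(r)\}\leq e^{-r}$, so \eqref{eq:randomset} applies when $r\geq\log2+2k\log m$. Since $H\leq\int_0^\infty\E[g1_{T(r)}]\diff r$, we obtain
\[\langle y,H\rangle\leq\int_0^\infty\E\|y1_{T(r)}\|_E\diff r\leq\log2+2\log m\sum_{k\geq0}2^{2-k}\leq17\log m.\qedhere\]
\end{proof}

We estimate $\E\langle f-P_tf,g\rangle$ for $g:\Cn\to E^*$ with $\|g\|_{E^*}\leq1$ pointwise. After splitting $g$ into its positive and negative parts and approximating, we may assume that its coordinates are positive. Let $u=P_sg$ and $H=P_s[g\log g]-u\log u$. For $\Phi(y)=y\log y$, the function $\Br_\Phi(b,a)=b\log(b/a)-b+a$ is jointly convex, and by Taylor's formula it is at least $(a-b)_+^2/(2a)$. Lemma \ref{lem:bregman} therefore gives, in each coordinate $j$,
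$$\M u_j\leq\sqrt{u_jH_j/s}\leq\frac1{2\sqrt s}\Big(\sqrt q\,u_j+\frac{H_j}{\sqrt q}\Big).$$
Applying Lemma \ref{lem:entropy} to the kernel of $P_s$ at $x$, we deduce that $\|(\M u_j(x))_j\|_{E^*}\lesssim\sqrt{q/s}$ for every $x$. Khintchine's inequality in each coordinate, followed by Jensen's inequality, gives $\|(\M f_j(x))_j\|_E\leq\sqrt2\,|\nabla f|_1(x)$. Hence, by \eqref{eq:parts} and the Cauchy--Schwarz inequality,
$$\E\langle f-P_tf,g\rangle=\int_0^t\E\langle f,\Delta P_sg\rangle\diff s\leq2\int_0^t\E\sum_{j=1}^d\M f_j\,\M(P_sg_j)\diff s\lesssim\sqrt{qt}\,\|\D f\|_{L_1(E)}.$$
The claim follows by duality.\qed

\subsection{Proof of Proposition \ref{prop:smooth} for $S_q$}
By approximation, and by taking real and imaginary parts, we may assume that $f$ takes values in the Hermitian $d\times d$ matrices. Let $r=q/(q-1)\in(1,2]$. As above, it suffices to prove that
\begin{equation}\label{eq:goal}
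\E\tr(f\,\Delta u)\lesssim\sqrt{q/s}\,\|\D f\|_{L_1(S_q)}
\end{equation}
when $u=P_sg$ and the values of $g$ are positive definite with $\tr g^r\leq1$.

For $\Phi(A)=\tr A^r$ with $1<r\leq2$, the divergence $\Br_\Phi$ is jointly convex on positive definite matrices \cite{CT14,PV15}. Thus Lemma \ref{lem:bregman} gives
\begin{equation}\label{eq:matrix}
\sum_i\Br_\Phi\big(u(x^i),u(x)\big)\leq2/s.
\end{equation}
For given $x$ and $i$, consider the spectral decompositions $u(x)=\sum_\alpha\alpha\Pi_\alpha$ and $u(x^i)=\sum_\beta\beta\Pi'_\beta$, and define
$$V_i(x)=\sum_{\alpha>\beta}(\alpha-\beta)\Pi_\alpha\Pi'_\beta,\qquad W_i(x)=u(x)^{r/2-1}V_i(x).$$
Then $u(x)-u(x^i)=V_i(x)-V_i(x^i)^*$. Since $\partial_if$ is Hermitian and changes sign under $x\mapsto x^i$,
\begin{equation}\label{eq:split}
\E\tr(f\,\Delta u)=\sum_i\E\tr(\partial_if\,\partial_iu)=\operatorname{Re}\,\E\sum_i\tr\big(\partial_if\,u^{1-r/2}W_i\big).
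\end{equation}
The matrices $\Pi_\alpha\Pi'_\beta$ are orthogonal in $S_2$, with squared norms $\tr(\Pi_\alpha\Pi'_\beta)$. By Taylor's formula,
\begin{align*}
\Br_\Phi\big(u(x^i),u(x)\big)&=\sum_{\alpha,\beta}\big(\beta^r-\alpha^r-r\alpha^{r-1}(\beta-\alpha)\big)\tr(\Pi_\alpha\Pi'_\beta)\\
&\geq\frac{r(r-1)}2\sum_{\alpha>\beta}\alpha^{r-2}(\alpha-\beta)^2\tr(\Pi_\alpha\Pi'_\beta)\geq\frac1{2q}\|W_i(x)\|_{S_2}^2.
\end{align*}
So \eqref{eq:matrix} yields $\sum_i\|W_i\|_{S_2}^2\leq4q/s$ pointwise. On the other hand, since $\frac1q+\frac{1-r/2}r=\frac12$ and $\|u\|_{S_r}\leq1$, the inequalities of H\"older and Kahane give
$$\sum_i\|\partial_if\,u^{1-r/2}\|_{S_2}^2=\E_\delta\|\D f\,u^{1-r/2}\|_{S_2}^2\leq|\nabla f|_2^2\,\|u\|_{S_r}^{2-r}\lesssim|\nabla f|_1^2.$$
The Cauchy--Schwarz inequality, applied for each $x$ in \eqref{eq:split}, now proves \eqref{eq:goal}.\qed

\section{General norms and general multipliers}

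\subsection{Proof of Theorem \ref{thm:ri}}
The lower bound follows from \eqref{eq:clt}, since $|\nabla f|_1\leq(\sum_i(\partial_if)^2)^{1/2}$ for real $f$. For the upper bound, assume that $\G=\G(X,Y)<\infty$ and $\E f=0$, and keep the notation of Section \ref{sec:p}. We construct a function on $(\R,\gamma)$ that dominates $h-a_1$ in distribution and whose derivative is controlled by $\omega$.

For $k\geq1$, let $I_k=\{z\in\R:2^{-k}<\gamma(z,\infty)<\frac32\cdot2^{-k}\}$. These intervals are disjoint and $\gamma(I_k)=2^{-k-1}$. By the standard Gaussian tail estimate, the density of $\gamma$ on $I_k$ is $\lesssim\sqrt k\,2^{-k}$, so $I_k$ has length $\gtrsim k^{-1/2}$. We can therefore choose a nondecreasing $u\in\mathscr U$ that vanishes near $-\infty$, increases by exactly $b_k$ across each $I_k$, and satisfies $u'\lesssim\sum_k\sqrt k\,b_k1_{I_k}$. The last function has the same distribution as $\omega$, so Lemma \ref{lem:major} gives $\|u'\|_X\lesssim\|\M h\|_X$.

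For each $j\geq1$, we have $u\geq a_{j+1}-a_1$ on a set of measure $2^{-j}$, while $h^*\leq a_{j+1}$ on $[2^{-j-1},2^{-j})$. Also, $h^*\leq a_1$ on $[\frac12,1)$. Hence $h^*\leq a_1+u^*$. Since $u$ vanishes on a set of measure $\frac14$,
$$\E_\gamma u\cdot\|1\|_Y\leq4\|u-\E_\gamma u\|_{L_1}\|1\|_Y\leq4\|u-\E_\gamma u\|_Y,$$
and so $\|u\|_Y\leq5\G\|u'\|_X$. Altogether,
\begin{equation}\label{eq:asym}
\|h\|_Y\lesssim a_1\|1\|_Y+\G\,\|\M h\|_X.
\end{equation}
By Lemma \ref{lem:convex}, the last term is at most $\sqrt2\,\G\,\||\nabla f|_1\|_X$. Testing the definition of $\G$ on one fixed nonconstant function shows that $\|1\|_Y\lesssim\G\|1\|_X$. Therefore
$$a_1\|1\|_Y\lesssim\G\,\Po(E)\,\big\||\nabla f|_1\big\|_{L_1}\|1\|_X\leq\G\,\Po(E)\,\big\||\nabla f|_1\big\|_X.$$
Thus $\K\lesssim\G\cdot(1+\Po(E))$, and Proposition \ref{prop:E} completes the proof.\qed

\subsection{Proof of Theorem \ref{thm:mult}}
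Writing $\xi_i=\delta_i|\xi_i|$ and using Jensen's inequality, we see that $\|\D f\|_{L_p(E)}^p\leq\E\|\sum_i\xi_i\partial_if\|_{L_p(E)}^p$. The upper bound now follows from Proposition \ref{prop:p} and from \eqref{eq:xi} with $t=0$.

For the lower bound, we fit the radial profile in Talagrand's example to the law of $\xi$. Let $\rho$ be a smooth function on $[0,1]$ such that $\rho(0)=0$, the derivative $\rho'$ is compactly supported in $(0,\frac12)$, and $0\leq\rho'\leq1/J$. Put $\varphi(z)=\rho(|z|/n)$, and define $f:\Cn\to\ell_\infty(\Cn)$ by $f(x)(y)=\varphi(xy)$. Evaluation at $y=x$ gives $\|f(x)-\E f\|\geq\E\varphi$ for every $x$, and $\E\varphi\to\rho(\frac12)$ as $n\to\infty$.

Let $Q_n$ be the nonincreasing function on $(0,1)$ whose distribution is the empirical law of $\xi_1,\ldots,\xi_n$, and put $\varepsilon_n=\|Q_n-Q\|_{L_1(0,1)}$. By the strong law of large numbers, almost surely $Q_n\to Q$ almost everywhere and $\|Q_n\|_{L_1}\to\|Q\|_{L_1}$. Hence $\varepsilon_n\to0$ almost surely. The convergence also holds in $L_p$, because $\varepsilon_n\leq1+\frac1n\sum_i|\xi_i|$ and the $p$-th powers of these averages are uniformly integrable.

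For $S\subseteq\{1,\ldots,n\}$ with $|S|=sn$, the number $\frac1n\sum_{i\in S}\xi_i$ lies between $\int_{1-s}^1Q_n$ and $\int_0^sQ_n$. By the symmetry of $\xi$, its absolute value is at most $J(s)+\varepsilon_n$. In particular, $|\frac1n\sum_{i=1}^n\xi_i|\leq\varepsilon_n$. Taylor's formula gives $\partial_i\varphi(z)=-z_i\rho'(|z|/n)/(2n)+O_\rho(n^{-2})$, so
$$\sum_{i=1}^n\xi_i\partial_i\varphi(z)=\rho'\Big(\frac{|z|}n\Big)\Big(\frac1n\sum_{i:\,z_i=-1}\xi_i-\frac1{2n}\sum_{i=1}^n\xi_i\Big)+O_\rho\Big(\frac{1+\varepsilon_n}n\Big).$$
Since $\rho'J\leq1$, we conclude that $\|\sum_i\xi_i\partial_if(x)\|\leq1+O_\rho(\varepsilon_n+1/n)$ for every $x$. Letting $n\to\infty$ yields $\K\geq\rho(\frac12)$. The supremum of $\rho(\frac12)$ over the admissible profiles is $\Lambda(\xi)$.\qed

\section{Further remarks}\label{sec:remarks}

\subsection{Intermediate behavior}
Every order of magnitude between the two sides of \eqref{eq:main} occurs. Indeed, for $d\leq N$ the space $E=E_d\oplus_\infty\ell_\infty^N$ has $N\leq N(E)\leq2N$. Its constant lies between the maximum and the sum of the constants of the two summands, so
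$$\K_p(E)\asymp\sqrt p+\log d+\log\log(3N).$$
Thus $N(E)$ does not determine the order of $\K_p(E)$, and \eqref{eq:main} is all that can be said in terms of $p$ and $N(E)$. For an individual space, Proposition \ref{prop:p} and Lemma \ref{lem:scalar} show that $\K_p(E)\asymp\sqrt p+\Po_p(E)$, where $\Po_p(E)$ is the best dimension-free constant in $\|f-\E f\|_{L_p(E)}\leq\Po_p(E)\|\D f\|_{L_p(E)}$.

\subsection{The asymmetric scalar inequality}
Let $\kappa_p$ be the best constant in Talagrand's inequality $\|h\|_{\LL}\leq\kappa_p\|\M h\|_{L_p}$, for functions $h\geq0$ that vanish on at least half of the cube. Such functions have $a_1=0$, so \eqref{eq:sum} and \eqref{eq:ck} give $\kappa_p\lesssim p$. The test functions of Lemma \ref{lem:scalar} give $\kappa_p\gtrsim p$. Hence $\kappa_p\asymp p$, which explains why Lemma \ref{lem:gain} is needed to reach $\sqrt p$.

For the same class of functions, \eqref{eq:asym} reads $\|h\|_Y\lesssim\G(X,Y)\|\M h\|_X$. With $X=L_p(\log L)^{-p/2}$ and $Y=L_p$, this is an asymmetric $L_1$--$L_p$ inequality of the kind sought in \cite[Section~5.2]{CE24}.

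\end{document}
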